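\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf On the existence of the Sakai--Sugimoto soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
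We show that the static Yang--Mills--Chern--Simons energy of the Sakai--Sugimoto model has a minimizer of baryon number one when the 't~Hooft coupling is at least $14.1$, and a minimizer of nonzero baryon number at every coupling. For large coupling the minimizers of baryon number one are smooth and converge, after rescaling, to the BPST instanton of the predicted size.
\end{abstract}

\section{Introduction}

Consider the Yang--Mills--Chern--Simons system
\begin{equation} \label{system}
\left\{\begin{aligned}
d_A(m *\! F_A) + 2\gamma^2\, d\phi \wedge F_A & = 0 && \text{in } \Sigma\\
- \divg (m \nabla \phi) & = b_A && \text{in } \Sigma\\
\phi & = 0 && \text{on } \partial\Sigma,
\end{aligned}\right.
\end{equation}
where $A$ is an $SU(2)$ connection with curvature $F_A$ and instanton density $b_A = - *\!\tr (F_A \wedge F_A)/8\pi^2$, $\phi$ is a real function, and $\gamma > 0$. The domain is the slab $\Sigma = \R^3 \times I$, $I = (-\ell,\ell)$, with points $X = (x,w)$. The weight $m = m(w)$ is given by
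\begin{equation} \label{weight}
m = (1 + z^2)^{1/3}, \qquad w = \int_0^z \frac{dt}{(1 + t^2)^{2/3}}, \qquad z \in \R,
\end{equation}
and $\ell$ is the limit of $w$ as $z \to \infty$.

These are the static field equations of the two-flavor Sakai--Sugimoto model of holographic QCD \cite{SS1,SS2}, written in a conformal coordinate (see \cite[(2.11)--(2.15)]{BS}). Here $\gamma = 27\pi^2/\lambda$, where $\lambda$ is the 't~Hooft coupling. The baryon of the model is a least energy solution with baryon number $\int_\Sigma b_A = 1$. Its mass is $M = 8\pi^2 \kappa E$, where $E$ is the energy \eqref{energy} below, $\kappa = \lambda N_c/216\pi^3$, and $N_c$ is the number of colors.

It was argued in Hata et al.\ \cite{HSSY} and Hong et al.\ \cite{HRYY} that for large $\lambda$ this solution is close to a small BPST instanton \cite{BPST}. The weight makes the instanton shrink and the potential $\phi$ makes it expand. Balancing the two effects within the family of instantons, the authors of \cite{HSSY} obtained the size and mass
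\begin{equation} \label{prediction}
\rho^2 = \frac{27\pi}{\lambda} \sqrt{\frac65}, \qquad M \approx 8\pi^2 \kappa + \sqrt{\frac{2}{15}}\, N_c.
\end{equation}
The validity of this approximation was later examined in Bolognesi and Sutcliffe \cite{BS}, who found numerical support for it. Their computations, like those in Rozali et al.\ \cite{RSV}, assume rotational symmetry in $x$. All of these results are formal or numerical. We know of no proof that the soliton exists, for any value of $\lambda$, with or without symmetry.

Here we prove existence and justify \eqref{prediction}, with no symmetry assumption. In terms of $\lambda$, our main results read as follows.

\begin{theorem}
For every $\lambda > 0$, problem \eqref{system} has a weak solution of least energy among all fields of nonzero baryon number. If $\lambda \ge 14.1$, it has a weak solution of least energy among all fields of baryon number one.
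\end{theorem}

\begin{theorem}
For all sufficiently large $\lambda$, every minimizer of baryon number one is smooth. As $\lambda \to \infty$, its mass is $8\pi^2 \kappa + (\sqrt{2/15} + o(1))\, N_c$, and at the scale $\lambda^{-1/2}$ it approaches the BPST instanton centered on $\{w = 0\}$ whose size is given by \eqref{prediction}.
\end{theorem}

As in Brezis and Nirenberg \cite{BN}, we find an energy threshold below which compactness holds and then construct test fields below it. Two further ingredients are needed. The first is an isoperimetric inequality that locates the baryon number in the slab (Proposition \ref{isoperimetric}). The second is a truncation of the dual formula for the electrostatic energy, which gives smoothness even though the coupling in \eqref{system} is supercritical. Background on variational problems for connections can be found in Rivi\`ere \cite{R}.

\section{Statement of results}

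We use the inner product $\ip{Y,Y'} = - \tr YY'$ on $\mathfrak{su}(2)$ and the Euclidean metric on $\Sigma$. A connection on an open set is an $\mathfrak{su}(2)$-valued $1$-form $A$ of class $W^{1,2}_{\rm loc}$, and $F_A = dA + A \wedge A$. A gauge transformation is an $SU(2)$-valued map $g$ of class $W^{2,2}_{\rm loc}$, acting by $A^g = g^{-1} A g + g^{-1} dg$. The densities
\[
e_A = \frac{|F_A^+|^2 + |F_A^-|^2}{8\pi^2}, \qquad b_A = \frac{|F_A^+|^2 - |F_A^-|^2}{8\pi^2},
\]
where $F_A^\pm$ are the self-dual and anti-self-dual parts of $F_A$, are gauge invariant and satisfy $|b_A| \le e_A$. Let $\A$ be the set of connections on $\Sigma$ with $\int_\Sigma m\, e_A < \infty$. The baryon number $N(A) = \int_\Sigma b_A$ of any $A \in \A$ is an integer (see Corollary \ref{lattice}), and we set $\A_k = \{A \in \A : N(A) = k\}$.

Let $H$ be the completion of $C_0^\infty(\Sigma)$ in the norm $\norm{\zeta} = (\int_\Sigma m\, |\nabla \zeta|^2)^{1/2}$. The energy is
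\begin{equation} \label{energy}
E(A) = \int_\Sigma m\, e_A + \gamma^2 D(b_A), \qquad D(b) = \sup_{\zeta \in C_0^\infty(\Sigma)} \left(2 \int_\Sigma \zeta\, b - \norm{\zeta}^2\right).
\end{equation}
The electrostatic term $D(b) \ge 0$ is finite if and only if $- \divg (m \nabla \phi) = b$ has a distributional solution $\phi \in H$, and then $D(b) = \norm{\phi}^2$. Since $m \ge 1$,
\begin{equation} \label{bogomolny}
E(A) \ge \int_\Sigma e_A \ge |N(A)|.
\end{equation}
We call $(A,\phi) \in \A \times H$ a weak solution of \eqref{system} if the second equation holds in distributions and
\begin{equation} \label{weak}
\int_\Sigma m\, \ip{F_A, d_A a} = 2\gamma^2 \int_\Sigma d\phi \wedge \ip{a \wedge F_A}
\end{equation}
for all compactly supported $\mathfrak{su}(2)$-valued $1$-forms $a \in W^{1,2} \cap L^\infty$. A minimizer of $E$ in $\A_k$, together with its potential $\phi$, is a weak solution (see Lemma \ref{EL}).

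\begin{theorem} \label{all}
For every $\gamma > 0$, $E$ attains its infimum on $\{A \in \A : N(A) \ne 0\}$.
\end{theorem}

Now set $c(\gamma) = \inf_{\A_1} E$.

\begin{theorem} \label{one}
If $0 < \gamma \le 19$, then $c(\gamma) < 3$ and $c(\gamma)$ is attained.
\end{theorem}

\begin{remark}
The condition $\gamma \le 19$ holds for $\lambda \ge 14.1$. It therefore covers the value $\lambda \approx 16.6$ commonly used to fit the model to meson data. In contrast, $c(0) = 1$ is not attained, as was observed in \cite{HSSY}. The reflection $w \mapsto -w$ preserves $E$ and changes the sign of $N$, so Theorem \ref{one} also applies to $\A_{-1}$.
\end{remark}

The BPST instanton on $\R^4$ with center $0$ and size $\rho$ has
\[
e_A = b_A = \beta_\rho, \qquad \beta_\rho(X) = \frac{6\rho^4}{\pi^2 (|X|^2 + \rho^2)^4}.
\]
The function $\rho^2/6 + 1/(5\pi^2 \rho^2)$ has a unique minimum point $\rho_* > 0$, with minimum value $c_*$, where
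\begin{equation} \label{constants}
\rho_*^2 = \frac1\pi \sqrt{\frac65}, \qquad c_* = \frac1\pi \sqrt{\frac{2}{15}}.
\end{equation}

\begin{theorem} \label{limit}
We have $c(\gamma) = 1 + c_* \gamma + o(\gamma)$ as $\gamma \to 0$. Moreover, let $\gamma_j \to 0$ and let $A_j \in \A_1$ attain $c(\gamma_j)$. Then, for a subsequence and suitable $x_j \in \R^3$, the pullbacks $\widetilde A_j$ of $A_j$ under $X \mapsto (x_j,0) + \sqrt{\gamma_j}\, X$ satisfy the following:
\begin{enumerate}
\item[(i)] $e_{\widetilde A_j}$, extended by zero, converges to $\beta_{\rho_*}$ in $L^1(\R^4)$,
\item[(ii)] near each point of $\R^4$, in suitable gauges, $\widetilde A_j$ converges weakly in $W^{1,2}$ to the BPST instanton with center $0$ and size $\rho_*$, and the curvatures converge strongly in $L^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\rho_*^2 \gamma = (27\pi/\lambda) \sqrt{6/5}$ and $8\pi^2 \kappa\, c_* \gamma = \sqrt{2/15}\, N_c$, these are exactly the values in \eqref{prediction}.
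\end{remark}

\begin{theorem} \label{smooth}
There is a $\gamma_0 > 0$ such that, for $0 < \gamma < \gamma_0$, every minimizer of $E$ in $\A_1$ is gauge equivalent to a smooth connection on $\Sigma$ and has a smooth potential $\phi$.
\end{theorem}

\begin{remark}
We do not prove that the minimizers are unique or symmetric, or that they are smooth for $\gamma \ge \gamma_0$. Existence in $\A_1$ for all $\gamma$, and in a prescribed class $\A_k$ with $|k| \ge 2$, also remains open.
\end{remark}

\section{Preliminaries}

Put $\tau = \ell - |w|$. By \eqref{weight}, $m'(w) = 2z/3$, $|z| \ge |w|$, and $\tau \sim 3\, |z|^{-1/3}$ as $|z| \to \infty$. So $m$ is smooth, even and increasing in $|w|$, and
\begin{gather}
m \ge 1 + w^2/3, \qquad m = 1 + w^2/3 + O(w^4) \text{ as } w \to 0, \label{m0}\\
C^{-1} \tau^{-2} \le m \le C \tau^{-2}, \qquad |m'| \le C m/\tau. \label{m1}
\end{gather}
Moreover, $1/m$ is the derivative of $\arctan z$ with respect to $w$, so $\int_I dw/m = \pi$.

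We identify $SU(2)$ with the unit sphere $S^3$ of the quaternions. The imaginary units $u_1, u_2, u_3$ then satisfy $\ip{u_i,u_j} = 2\delta_{ij}$ and $[u_1,u_2] = 2u_3$. The Chern--Simons form $\cs(A) = \ip{A \wedge (dA + \frac23 A \wedge A)}$ satisfies
\begin{equation} \label{dcs}
d \cs(A) = \ip{F_A \wedge F_A} = 8\pi^2\, b_A\, dX.
\end{equation}
For smooth $a$ and $U$, with $\vol$ the suitably oriented volume form of $S^3$,
\begin{equation} \label{csgauge}
\cs(a^U) = \cs(a) + d \ip{a \wedge dU\, U^{-1}} + 4\, U^*\! \vol.
\end{equation}

\subsection{Sobolev connections}

We use four known results.

\begin{enumerate}
\item[(G1)] (Uhlenbeck \cite{U2}) Let $B$ be the unit ball of $\R^3$ or $\R^4$. There are $\eps_0, C > 0$ such that, for every $A \in W^{1,2}(B)$ with $\norm[L^2]{F_A} \le \eps_0$, there is a $g \in W^{2,2}(B)$ with $d^* A^g = 0$ and $\norm[W^{1,2}]{A^g} \le C \norm[L^2]{F_A}$. We call this a Coulomb gauge. In dimension three, $g$ is smooth in $B$ if $A$ is.
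\item[(G2)] (Uhlenbeck \cite{U3}) A connection on a punctured ball of $\R^4$ with curvature in $L^2$ is gauge equivalent, near the puncture, to one that is of class $W^{1,2}$ across the puncture.
\item[(G3)] (see Sil \cite{Sil}) If $A$ and $A^g$ are connections on an open subset of $\R^4$ with $d^* A = d^* A^g = 0$, then $g$ is continuous.
\item[(G4)] (Uhlenbeck \cite{U1,U3}, Atiyah et al.\ \cite{AHS}) A connection on $\R^4$ with $F_A^- = 0$ and $0 < \int e_A \le 1$ is gauge equivalent to a BPST instanton. In particular, $e_A = \beta_\rho(\cdot - X_0)$ for some $\rho > 0$ and $X_0 \in \R^4$.
\end{enumerate}

The first part of the next lemma goes back to Sedlacek \cite{Sed}. Convergence of measures is always tested against compactly supported continuous functions.

\begin{lemma} \label{weaklimit}
Let $\Omega$ be $\Sigma$ or $\R^4$. Let $(A_j)$ be connections with $\int e_{A_j}$ bounded, defined on open subsets of $\Omega$ that contain any given compact subset for large $j$. Then there are a finite measure $\mu$, a finite set $S$ of atoms of $\mu$, and a connection $A$ on $\Omega$ such that, for a subsequence,
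\begin{enumerate}
\item[(i)] $e_{A_j}\, dX \to \mu$ and $e_A\, dX \le \mu$,
\item[(ii)] near each point of $\Omega \setminus S$, $A_j \to A$ weakly in $W^{1,2}$ after gauge transformations of $A_j$ and $A$.
\end{enumerate}
If, in addition, for each compact $K \subset \Omega$,
\begin{equation} \label{noatoms}
\limsup_{j \to \infty}\ \sup \left\{\int \zeta\, b_{A_j} : \zeta \in C_0^\infty,\ \supp \zeta \subset K,\ \norm[L^4]{\nabla \zeta} \le 1\right\} < \infty,
\end{equation}
then $b_{A_j}\, dX \to b_A\, dX$ in $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $e_{A_j}\, dX \to \mu$ and $b_{A_j}\, dX \to \nu$. Let $S$ be the set of points with $8\pi^2 \mu(\{X\}) \ge \eps_0^2$. Cover $\Omega \setminus S$ by countably many balls $B_\alpha \Subset \Omega$ with $8\pi^2 \mu(\overline{B}_\alpha) < \eps_0^2$. By (G1), for large $j$, $A_j$ has a Coulomb representative $a_{j,\alpha}$ on $B_\alpha$ that is bounded in $W^{1,2}$. The transition maps satisfy $dg = g\, a_{j,\beta} - a_{j,\alpha}\, g$ and are therefore bounded in $W^{2,2}$. A diagonal subsequence gives coclosed weak limits $a_\alpha$ related by a $W^{2,2}$ cocycle, which is continuous by (G3).

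Every $SU(2)$ bundle over an open subset of $\R^4$ is trivial, so the associated $\mathbb C^2$ bundle has a continuous unit section. Approximating this section uniformly with a partition of unity and normalizing gives a unit section of class $W^{2,2}_{\rm loc}$. Hence the $a_\alpha$ are local representatives of a single connection on $\Omega \setminus S$. The curvatures converge weakly in $L^2(B_\alpha)$, so its energy density is at most $\mu$. By (G2) and (G1), it has a Coulomb representative on a full ball around each point of $S$. Adding these balls to the cover and trivializing again gives $A$.

Since $a_{j,\alpha} \to a_\alpha$ weakly in $W^{1,2}$ and strongly in $L^3$, $\cs(a_{j,\alpha}) \to \cs(a_\alpha)$ in distributions. So $\nu = b_A\, dX$ on $\Omega \setminus S$ by \eqref{dcs}. For $X \in S$, take logarithmic cut-off functions $0 \le \zeta_i \le 1$ with $\zeta_i(X) = 1$, supports shrinking to $X$, and $\norm[L^4]{\nabla \zeta_i} \to 0$. Then \eqref{noatoms} gives $\nu(\{X\}) = \lim \int \zeta_i\, d\nu = 0$.
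\end{proof}

We will also need a standard perturbation estimate.

\begin{lemma} \label{linear}
There are $\eps_1, C > 0$ with the following property. Let $u \in L^2(B_2)$ be a vector-valued differential form on $B_2 \subset \R^4$ with $(d + d^*)\, u = Vu + f$, where $V$ is a matrix function, $\norm[L^4]{V} \le \eps_1$, and $f \in L^4(B_2)$. Then
\[
\norm[L^{16}(B_1)]{u} \le C \left(\norm[L^2(B_2)]{u} + \norm[L^4(B_2)]{f}\right).
\]
\end{lemma}

\begin{proof}
Let $\Gamma = O(|X|^{-3})$ be the fundamental solution of $d + d^*$. Convolution with $\Gamma$ maps $L^{4/3}$, $L^2$, $L^{16/5}$ into $L^2$, $L^4$, $L^{16}$, respectively. Extend $V$ by zero. For small $\eps_1$, the operator $Tv = \Gamma * (Vv)$ has norm at most $1/2$ on each of $L^2$, $L^4$ and $L^{16}$. For $\chi \in C_0^\infty(B_2)$ we have $\chi u = T(\chi u) + \Gamma * h$ with $|h| \le C\, (|\nabla \chi|\, |u| + |\chi f|)$, and hence $\chi u = \sum_{n \ge 0} T^n (\Gamma * h)$. This first bounds $u$ in $L^4(B_{3/2})$. Repeating the argument with $\chi \in C_0^\infty(B_{3/2})$ bounds it in $L^{16}(B_1)$.
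\end{proof}

\subsection{An isoperimetric inequality}

For $A \in \A$ and $x \in \R^3$, set
\[
v_A(x) = \left(\int_I e_A(x,w)^{1/2}\, dw\right)^2.
\]
For any positive function $\omega$ on $I$, the Cauchy--Schwarz inequality gives
\begin{equation} \label{CS}
\int_{\R^3} v_A \le \int_I \frac{dw}{\omega}\, \int_\Sigma \omega\, e_A.
\end{equation}
In particular, $\int_{\R^3} v_A \le \pi \int_\Sigma m\, e_A < \infty$.

\begin{proposition} \label{isoperimetric}
There is an absolute constant $C_0$ with the following property. For each $A \in \A$ there is a null set $Z \subset \R$ such that
\[
\dist \left(\int_{Q \times I} b_A,\ \Z\right) \le C_0 \int_{\partial Q} v_A
\]
for every cube $Q \subset \R^3$ whose faces lie in planes $\{x_i = s\}$ with $s \notin Z$.
\end{proposition}

\begin{proof}
We first note that a smooth map $U : \overline{Q} \to S^3$ satisfies
\begin{equation} \label{degree}
\dist \left(\frac{1}{2\pi^2} \int_Q U^*\! \vol,\ \Z\right) \le C \int_{\partial Q} |dU|^2
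\end{equation}
with an absolute constant $C$. Indeed, for $p \in S^3$ let $\alpha_p$ be the rotationally symmetric primitive of $\vol/2\pi^2$ on $S^3 \setminus \{p\}$, so that $|\alpha_p| \le C \dist(\cdot,p)^{-2}$. If $p \notin U(\partial Q)$ is a regular value, then by Stokes' theorem $\int_Q U^*\! \vol/2\pi^2$ and $\int_{\partial Q} U^* \alpha_p$ differ by an integer. Averaging over $p$ gives \eqref{degree}, since $\dist(q,\cdot)^{-2}$ is integrable on $S^3$.

Let $Q' \subset \R^3$ be a ball containing $\overline{Q}$. For $0 < t < \ell$, set
\[
\eta(t) = \int_{Q' \times \{-t,\, t\}} |F_A|^2, \qquad W_t(x) = \int_{-t}^t |F_A(x,w)|\, dw.
\]
We claim that if $A$ is smooth and $\eta(t)$ is less than a constant depending on $Q$, then
\begin{equation} \label{finite}
\dist \left(\int_{Q \times (-t,t)} b_A,\ \Z\right) \le C \int_{\partial Q} W_t^2 + C_Q\, \eta(t),
\end{equation}
where $C$ is absolute.

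By (G1), the restrictions of $A$ to $Q' \times \{\pm t\}$ have smooth representatives $a_\pm$ with $\norm[W^{1,2}]{a_\pm}^2 \le C_Q\, \eta(t)$. By the trace and Sobolev inequalities,
\begin{equation} \label{ends}
\int_{\partial Q} |a_\pm|^2 + \left|\int_Q \cs(a_\pm)\right| \le C_Q\, \eta(t).
\end{equation}
Extend the gauge at $w = -t$ by parallel transport in the $w$-direction. In this gauge $A$ has no $dw$ component, $|\partial_w A| \le |F_A|$, $A = a_-$ at $w = -t$, and $A = a_+^U$ at $w = t$ for a smooth map $U$. Therefore
\[
|A| \le |a_-| + W_t, \qquad |dU| \le C\, (|a_+| + |a_-| + W_t).
\]
Now integrate \eqref{dcs} over $Q \times (-t,t)$. On $\partial Q \times (-t,t)$ the form $\cs(A)$ reduces to $\ip{A \wedge dw \wedge \partial_w A}$, because $\partial Q$ is two-dimensional. So the sides contribute at most $C \int_{\partial Q} (|a_-| + W_t)\, W_t$. The bottom is controlled by \eqref{ends}. By \eqref{csgauge}, the top contributes, up to sign,
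\[
\int_Q \cs(a_+) + \int_{\partial Q} \ip{a_+ \wedge dU\, U^{-1}} + 4 \int_Q U^*\! \vol.
\]
Dividing by $8\pi^2$ and using \eqref{degree} and \eqref{ends} gives \eqref{finite}.

For general $A \in \A$, take smooth $A_k \to A$ in $W^{1,2}_{\rm loc}(\Sigma)$. Then $F_{A_k} \to F_A$ in $L^2_{\rm loc}$. By Fubini's theorem, a subsequence converges in $L^2_{\rm loc}$ on almost every hyperplane $\{x_i = s\}$ and $\{w = \pm t\}$. Let $Z$ be the set of exceptional $s$. If the faces of $Q$ avoid $Z$, then \eqref{finite} holds for $A$ and almost every $t$ for which $\eta(t)$ is small. Since $\int_0^\ell m\, \eta\, dt < \infty$ and $\int_0^\ell m\, dt = \infty$, there is a sequence of such $t \to \ell$ along which $\eta(t) \to 0$. Passing to the limit completes the proof.
\end{proof}

We combine this with a decomposition into cubes, a device used for the Skyrme and Faddeev models in Lin and Yang \cite{LY}.

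\begin{corollary} \label{lattice}
Let $A \in \A$ and $R > 0$. Then there are a translate of the lattice $R\Z^3$, with cubes $Q_i$, and integers $n_i$ such that
\begin{equation} \label{cubes}
\sum_i \left|\int_{Q_i \times I} b_A - n_i\right| \le \frac{6C_0}{R} \int_{\R^3} v_A.
\end{equation}
Consequently $N(A) \in \Z$. If the right-hand side is at most $1/4$, then $\sum n_i = N(A)$ and $\sum |n_i| \le \int_\Sigma e_A + 1/4$.
\end{corollary}

\begin{proof}
For the lattices $(s,s,s) + R\Z^3$, the mean of $\sum_i \int_{\partial Q_i} v_A$ over $s \in (0,R)$ is $6R^{-1} \int v_A$. Choose an $s$ for which the sum does not exceed its mean and $s + R\Z$ avoids $Z$, and apply Proposition \ref{isoperimetric} to each cube. Since $b_A \in L^1$, only finitely many $n_i$ are nonzero. Letting $R \to \infty$ gives $N(A) \in \Z$, and the last assertion follows from \eqref{cubes}.
\end{proof}

\subsection{A compactness result}

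The proof of Theorem \ref{smooth} uses a truncated energy, so we treat it together with $E$. For $1 \le L \le \infty$, let $D^L(b)$ be the supremum in \eqref{energy} restricted to those $\zeta \in C_0^\infty(\Sigma)$ with $\norm[L^4]{\nabla \zeta} \le L$. Set
\[
E^L(A) = \int_\Sigma m\, e_A + \gamma^2 D^L(b_A).
\]
Then $E^L \le E^\infty = E$, and $E^L$ also satisfies \eqref{bogomolny}.

\begin{proposition} \label{compact}
Let $\gamma > 0$, $1 \le L \le \infty$, and $k \ne 0$. If $(A_j) \subset \A_k$ and $E^L(A_j) \to c < \infty$, then there is an $A \in \A$ such that
\[
N(A) \ne 0, \qquad E^L(A) + |k - N(A)| \le c.
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be an upper bound for $\int m\, e_{A_j}$. Apply Corollary \ref{lattice} to $A_j$ with $R = 24\pi C_0 \Lambda$, so that the right-hand side of \eqref{cubes} is at most $1/4$. After translations in $x$, the lattice is $R\Z^3$ for all $j$. Along a subsequence, the finite list of nonzero $n_i$ does not depend on $j$, and the relative position of any two of the corresponding cubes is either constant or tends to infinity. This groups these cubes into clusters. Since $\sum n_i = k \ne 0$, the $n_i$ in some cluster have sum $k' \ne 0$. We translate by lattice vectors so that this cluster is fixed. The other clusters then go to infinity.

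The bound on $D^L(b_{A_j})$ implies \eqref{noatoms}. Let $A$ and $\mu$ be given by Lemma \ref{weaklimit}. Then $\int m\, e_A \le \int m\, d\mu \le \Lambda$, so $A \in \A$. We also have $\int_{\{|w| > t\}} e_{A_j} \le \Lambda/m(t)$, which tends to zero as $t \to \ell$. Hence
\begin{equation} \label{tight}
\int_\Sigma \chi\, b_{A_j} \to \int_\Sigma \chi\, b_A, \qquad \int_\Sigma \chi\, e_{A_j} \to \int_\Sigma \chi\, d\mu
\end{equation}
for all continuous $\chi = \chi(x)$ with compact support in $\R^3$.

Let $P_n = (-nR,nR)^3$. Take continuous functions $0 \le \chi_n \le 1$ that equal $1$ on $P_n$ and vanish outside $P_{n+1}$. For large $n$ and $j \ge j(n)$, \eqref{cubes} gives $|\int_{P_n \times I} b_{A_j} - k'| \le 1/4$. Since $0 \le \chi_n - 1_{P_n} \le \chi_n - \chi_{n-1}$, it follows from \eqref{tight} that
\[
\left|\int_\Sigma \chi_n\, b_A - k'\right| \le \frac14 + \int_\Sigma (\chi_n - \chi_{n-1})\, d\mu.
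\]
Letting $n \to \infty$ gives $|N(A) - k'| \le 1/4$. As $N(A)$ is an integer, $N(A) = k' \ne 0$.

Finally,
\[
\int_\Sigma m\, e_{A_j} \ge \int_\Sigma \chi_n\, m\, e_{A_j} + \int_\Sigma (1 - \chi_n)\, |b_{A_j}| \ge \int_\Sigma \chi_n\, m\, e_{A_j} + \left|k - \int_\Sigma \chi_n\, b_{A_j}\right|.
\]
Letting $j \to \infty$ and then $n \to \infty$ gives $\liminf \int m\, e_{A_j} \ge \int m\, e_A + |k - N(A)|$. Moreover, $D^L(b_A) \le \liminf D^L(b_{A_j})$, since $\int \zeta\, b_{A_j} \to \int \zeta\, b_A$ for each test function $\zeta$.
\end{proof}

This gives the following threshold, analogous to the one for Skyrmions in Esteban \cite{E} and \cite{LY}.

\begin{corollary} \label{three}
If $\gamma > 0$ and $\inf_{\A_1} E^L < 3$, then this infimum is attained.
\end{corollary}

\begin{proof}
Apply Proposition \ref{compact} to a minimizing sequence. By \eqref{bogomolny}, the nonzero integer $N(A)$ satisfies $|N(A)| + |1 - N(A)| < 3$. So $N(A) = 1$, and $A$ is a minimizer.
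\end{proof}

\begin{lemma} \label{EL}
Let $A$ minimize $E^L$ in $\A_k$, with $E^L(A) < \infty$. Then \eqref{weak} holds for some $\phi \in H$ with $\norm[L^4]{\nabla \phi} \le L$. If $L = \infty$, then $(A,\phi)$ is a weak solution of \eqref{system}.
\end{lemma}

\begin{proof}
The functional $G(\zeta) = 2 \int \zeta\, b_A - \norm{\zeta}^2$ satisfies
\[
G((1 - s)\, \zeta' + s\, \zeta) = (1 - s)\, G(\zeta') + s\, G(\zeta) + s\, (1 - s) \norm{\zeta - \zeta'}^2,
\]
and the test functions admissible for $D^L$ form a convex set. Taking $s = 1/2$ shows that a maximizing sequence $(\zeta_i)$ converges in $H$ to some $\phi$, and $\norm[L^4]{\nabla \phi} \le L$ by Fatou's lemma. Taking $\zeta' = \zeta_i$ and letting $i \to \infty$ and then $s \to 0$ gives
\begin{equation} \label{concave}
G(\zeta) \le D^L(b_A) - \norm{\zeta - \phi}^2
\end{equation}
for all admissible $\zeta$. If $L = \infty$, letting $i \to \infty$ in $G(\zeta_i + s\zeta) \le D(b_A)$, $s \in \R$, gives $- \divg (m \nabla \phi) = b_A$.

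For $a$ as in \eqref{weak}, we have $(b_{A + ta} - b_A)\, dX = d\Theta_t$, where
\[
8\pi^2\, \Theta_t = \ip{ta \wedge (2F_A + t\, d_A a + \tfrac23\, t^2 a \wedge a)}
\]
is in $L^2$ and has compact support. So $A + ta \in \A_k$. By \eqref{concave} and $m \ge 1$,
\[
D^L(b_{A + ta}) = \sup_\zeta \left(G(\zeta) - 2 \int d\zeta \wedge \Theta_t\right) \le D^L(b_A) - 2 \int d\phi \wedge \Theta_t + \norm[L^2]{\Theta_t}^2.
\]
Hence
\[
0 \le E^L(A + ta) - E^L(A) \le \frac{t}{4\pi^2} \left(\int m\, \ip{F_A, d_A a} - 2\gamma^2 \int d\phi \wedge \ip{a \wedge F_A}\right) + O(t^2)
\]
for both signs of $t$, and \eqref{weak} follows.
\end{proof}

\subsection{Some estimates}

Both of our test fields have the form $A = \xi(s)\, U^{-1} dU$. Here $s$ is either $w$ or $r = |X|$, and the $S^3$-valued map $U$ is constant along the gradient lines of $s$. With $\theta = U^{-1} dU$ we have $F_A = d\xi \wedge \theta - \xi\, (1 - \xi)\, \theta \wedge \theta$. So if $\sigma_1, \sigma_2, \sigma_3$ are the singular values of $dU$, then
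\begin{equation} \label{ansatz}
\begin{gathered}
8\pi^2\, e_A = 2\, \xi'^2 \sum_i \sigma_i^2 + 8\, \xi^2 (1 - \xi)^2 \sum_{i < j} \sigma_i^2 \sigma_j^2,\\
b_A = \pm \frac{3}{\pi^2}\, \xi\, (1 - \xi)\, \xi'\, \sigma_1 \sigma_2 \sigma_3.
\end{gathered}
\end{equation}
In both cases below the sign is constant, and after a reflection we may take it to be $+$.

The first test field is a Skyrme field, extended to the slab as in \cite{SS1}.

\begin{lemma} \label{skyrme}
We have $c(\gamma) < 2.547 + 0.00122\, \gamma^2$ for all $\gamma > 0$.
\end{lemma}

\begin{proof}
For $a > 0$ and $t = |x|/a$, let $U(x) = \cos f + (x/|x|) \sin f$ with $f = 2 \arctan t^2$. This map is of class $C^{1,1}$. Its singular values are $2\sigma, \sigma, \sigma$, where $\sigma = 2t/(a\, (1 + t^4))$. Substituting for $t^4$ reduces the following integrals over $\R^3$ to beta integrals:
\[
\int \sigma^2 = \sqrt2\, \pi^2 a, \quad \int \sigma^3 = \pi^2, \quad \int \sigma^4 = \frac{5\sqrt2\, \pi^2}{8a}, \quad \int \sigma^6 = \frac{77\sqrt2\, \pi^2}{128 a^3}.
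\]
Let $\psi = (2/\pi) \arctan z \in (-1,1)$ and $\xi = (1 + \psi)/2$, so that $dw = (\pi/2)\, m\, d\psi$. By \eqref{ansatz},
\[
8\pi^2\, e_A = 12\, \xi'^2 \sigma^2 + 72\, \xi^2 (1 - \xi)^2 \sigma^4, \qquad b_A = \partial_w J, \qquad J = \frac{\sigma^3}{4\pi^2}\, (3\psi - \psi^3).
\]
In particular, $N(A) = 1$.

By the product formula for the cosine and Bernoulli's inequality,
\[
\cos \frac{\pi\psi}{2} = \prod_{n \ge 1} \left(1 - \frac{\psi^2}{(2n - 1)^2}\right) \ge (1 - \psi^2)^{\pi^2/8} \ge (1 - \psi^2)^{3/2}.
\]
So $m^2 = \cos^{-4/3}(\pi\psi/2) \le (1 - \psi^2)^{-2}$, and
\[
\int_I m\, \xi'^2\, dw = \frac1\pi, \qquad \int_I m\, \xi^2 (1 - \xi)^2\, dw = \frac{\pi}{32} \int_{-1}^1 m^2 (1 - \psi^2)^2\, d\psi \le \frac{\pi}{16}.
\]
Integrating by parts in the definition of $D$ gives
\[
D(b_A) \le \int_\Sigma \frac{J^2}{m} = \frac{1}{32\pi^3} \int_{-1}^1 (3\psi - \psi^3)^2\, d\psi \int \sigma^6 = \frac{17}{140\pi^3} \int \sigma^6.
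\]
Altogether,
\[
E(A) \le \frac{3\sqrt2}{2\pi}\, a + \frac{45\sqrt2\, \pi}{128\, a} + \frac{187\sqrt2}{2560\pi}\, \frac{\gamma^2}{a^3}.
\]
For $a = 3$ the three terms are less than $2.026$, $0.521$, and $0.00122\, \gamma^2$.
\end{proof}

The second test field is an instanton of size $\rho$ cut off at radius $\delta$. We let $\delta$ tend to zero as a power of $\rho$, as is done for Sobolev extremals in Ho et al.\ \cite{HPS}.

Let $D_0$ be defined like $D$, with $\Sigma$ replaced by $\R^4$ and $m$ by $1$. Then $D_0^{1/2}$ is a norm, and $D(b) \le D_0(b) \le C \norm[L^{4/3}]{b}^2$ by the Sobolev inequality. The Newtonian potential of $\beta_\rho$ is $(r^2 + 2\rho^2)/(4\pi^2 (r^2 + \rho^2)^2)$, and direct integration gives
\begin{equation} \label{moments}
\int_{\R^4} \beta_\rho = 1, \qquad \int_{\R^4} w^2 \beta_\rho = \frac{\rho^2}{2}, \qquad D_0(\beta_\rho) = \frac{1}{5\pi^2 \rho^2}.
\end{equation}

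\begin{lemma} \label{bubble}
We have $c(\gamma) \le 1 + c_* \gamma + O(\gamma^{4/3})$ as $\gamma \to 0$.
\end{lemma}

\begin{proof}
Let $0 < \rho \le \delta \le 1$. Fix a smooth function $0 \le \chi \le 1$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Take
\[
U = \frac{X}{|X|}, \qquad \xi(r) = 1 - \chi(r/\delta)\, \frac{\rho^2}{r^2 + \rho^2}.
\]
Then $A$ is smooth and $\sigma_i = 1/r$. By \eqref{ansatz}, $N(A) = 6 \int_0^1 \xi\, (1 - \xi)\, d\xi = 1$. Moreover, $e_A = b_A = \beta_\rho$ for $r \le \delta/2$, $e_A = O(\rho^4 \delta^{-8})$ for $\delta/2 \le r \le \delta$, and $e_A = 0$ for $r \ge \delta$. So \eqref{m0} and \eqref{moments} give
\[
\int_\Sigma m\, e_A \le 1 + \frac{\rho^2}{6} + C \rho^2 \delta^2 + C\, (\rho/\delta)^4.
\]
Since $\norm[L^{4/3}]{b_A - \beta_\rho} \le C \rho^4 \delta^{-5}$, we also have
\[
D(b_A) \le \frac{1 + C\, (\rho/\delta)^5}{5\pi^2 \rho^2}.
\]
Now take $\rho = \rho_* \sqrt\gamma$ and $\delta = \rho^{1/3}$.
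\end{proof}

\section{Proofs}

\subsection{Proofs of Theorems \ref{all} and \ref{one}}

\begin{proof}[Proof of Theorem \ref{all}]
The infimum is finite by Lemma \ref{skyrme}. By \eqref{bogomolny}, a minimizing sequence has a subsequence in a single class $\A_k$ with $k \ne 0$. Proposition \ref{compact} with $L = \infty$ then gives a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
For $\gamma \le 19$, Lemma \ref{skyrme} gives $c(\gamma) < 2.99$. So Corollary \ref{three} applies with $L = \infty$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

Since $E^L \le E$, the theorem follows from Lemma \ref{bubble} and the next proposition, applied to an arbitrary sequence $\gamma_j \to 0$.

\begin{proposition} \label{blowup}
Let $\gamma_j \to 0$ and $L_j = \gamma_j^{-3/2}$, and write $E_j$ for $E^{L_j}$ with $\gamma = \gamma_j$. Let $A_j \in \A_1$ satisfy $E_j(A_j) \le 1 + c_* \gamma_j + o(\gamma_j)$. Then, for a subsequence, $E_j(A_j) = 1 + c_* \gamma_j + o(\gamma_j)$ and conclusions (i) and (ii) of Theorem \ref{limit} hold.
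\end{proposition}

\begin{proof}
Since $N(A_j) = 1$,
\begin{equation} \label{excess}
E_j(A_j) - 1 = \int_\Sigma (e_{A_j} - b_{A_j}) + \int_\Sigma (m - 1)\, e_{A_j} + \gamma_j^2 D^{L_j}(b_{A_j}).
\end{equation}
Each term on the right is nonnegative and hence $O(\gamma_j)$. By \eqref{m0}, $\int w^2 e_{A_j} = O(\gamma_j)$. So \eqref{CS} with $\omega = 1 + w^2/\gamma_j$ gives $\int v_{A_j} = O(\sqrt{\gamma_j})$.

Apply Corollary \ref{lattice} with $R = R_0 \sqrt{\gamma_j}$, where $R_0$ is large and independent of $j$. Some $n_i$ is nonzero, so there is a cube $Q = x_j + (0,R)^3$ with $|\int_{Q \times I} b_{A_j}| \ge 3/4$. Define $\widetilde A_j$ using this $x_j$, and denote its densities by $e_j$ and $b_j$. Then
\begin{equation} \label{rescaled}
\int e_j \to 1, \quad \int (e_j - b_j) \to 0, \quad \int w^2 e_j \le C, \quad \int_{\{x \in (0,R_0)^3\}} e_j \ge \frac34.
\end{equation}

Let $\zeta \in C_0^\infty(\R^4)$. The function $\gamma_j^{-1} \zeta((X - (x_j,0))/\sqrt{\gamma_j})$ is admissible for $D^{L_j}$ as soon as its support lies in $\Sigma$ and $\norm[L^4]{\nabla \zeta} \le \gamma_j^{-1/2}$. In that case \eqref{excess} and \eqref{m0} give
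\begin{equation} \label{lower}
\frac{E_j(A_j) - 1}{\gamma_j} \ge \frac13 \int w^2 e_j + 2 \int \zeta\, b_j - \int m(\sqrt{\gamma_j}\, w)\, |\nabla \zeta|^2.
\end{equation}
In particular, $(\widetilde A_j)$ satisfies \eqref{noatoms} on $\R^4$. Let $A$, $\mu$ and $S$ be given by Lemma \ref{weaklimit}. By the second relation in \eqref{rescaled},
\[
e_A\, dX \le \mu = b_A\, dX \le e_A\, dX.
\]
So $F_A^- = 0$, $\mu = e_A\, dX$, and $S$ is empty. The other relations in \eqref{rescaled} give $0 < \mu(\R^4) \le 1$. By (G4), $A$ is a BPST instanton with some size $\rho$ and center $(x_0,w_0)$.

In the local gauges of Lemma \ref{weaklimit} the curvatures converge weakly in $L^2$, and $e_j\, dX \to e_A\, dX$. So they converge strongly in $L^2_{\rm loc}$, and $e_j \to e_A$ in $L^1_{\rm loc}$. Since $\int e_j \to 1 = \int e_A$, the convergence holds in $L^1(\R^4)$.

Let $j \to \infty$ in \eqref{lower}, take the supremum over $\zeta$, and use \eqref{moments}. We obtain
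\[
c_* \ge \liminf_{j \to \infty} \frac{E_j(A_j) - 1}{\gamma_j} \ge \frac{w_0^2}{3} + \frac{\rho^2}{6} + \frac{1}{5\pi^2 \rho^2} \ge c_*.
\]
So equality holds throughout, $w_0 = 0$, and $\rho = \rho_*$. Replacing $x_j$ by $x_j + \sqrt{\gamma_j}\, x_0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}

For a minimizer of $E$ we only know that $\nabla \phi \in L^2$, whereas Lemma \ref{linear} needs coefficients that are small in $L^4$. For minimizers of $E^L$ this smallness is built in. We show that for them the truncation has no effect.

\begin{proposition} \label{inactive}
Let $\gamma > 0$ be sufficiently small and let $L = \gamma^{-3/2}$. If $A$ minimizes $E^L$ in $\A_1$, then $F_A \in L^{16}_{\rm loc}(\Sigma)$ and $E^L(A) = E(A)$.
\end{proposition}

\begin{proof}
Let $\eps > 0$ be small compared with $\eps_0$ and $\eps_1$. By Lemma \ref{bubble}, Proposition \ref{blowup} applies to every sequence of such minimizers with $\gamma \to 0$. The convergence in $L^1(\R^4)$ therefore gives a $\vartheta \in (0,1/8)$ such that, for all small $\gamma$ and all minimizers $A$,
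\[
\norm[L^2(B_{4r}(X))]{F_A} \le \eps \quad \text{for all } X \in \Sigma, \qquad \text{where } r = r(X) = \vartheta \sqrt\gamma\, \tau(X).
\]
From now on, constants may depend on $\vartheta$ but not on $\gamma$. We have $B_{4r}(X) \Subset \Sigma$, and by \eqref{m1},
\begin{equation} \label{whitney}
r^{-2} \le C m/\gamma, \qquad |m'|/m \le C \sqrt\gamma/r \qquad \text{on } B_{4r}(X).
\end{equation}

By Lemma \ref{EL}, \eqref{weak} holds for some $\phi$ with $\gamma^2 \norm[L^4]{\nabla \phi} \le \sqrt\gamma$. The class of test forms in \eqref{weak} is gauge invariant. So in a Coulomb gauge on $B_{4r}$, this equation and the Bianchi identity give
\[
(d + d^*)\, F_A = V F_A, \qquad |V| \le C \left(|A| + |m'|/m + \gamma^2\, |\nabla \phi|\right).
\]
By (G1) and \eqref{whitney}, $\norm[L^4(B_{4r})]{V} \le \eps_1$ for small $\gamma$. Rescaling Lemma \ref{linear}, we get $F_A \in L^{16}(B_{2r})$ and
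\begin{equation} \label{bp}
\norm[L^p(B_{2r})]{b_A} \le C\, r^{4/p - 4} \int_{B_{4r}} e_A, \qquad 1 \le p \le 8.
\end{equation}

The function $r(X)$ has Lipschitz constant less than $1/8$. By Vitali's lemma, we can therefore cover $\Sigma$ by balls $B_r$ of this form so that the balls $B_{4r}$ have overlap bounded by an absolute constant. Summing \eqref{bp} with $p = 4/3$ and using \eqref{whitney} gives
\[
\norm[L^{4/3}(\Sigma)]{b_A} \le C \gamma^{-1/2} \int_\Sigma m\, e_A \le C \gamma^{-1/2}.
\]
Hence there is a $\phi_0 \in H$ with $- \divg (m \nabla \phi_0) = b_A$ and $\norm{\phi_0}^2 = D(b_A) \le C/\gamma$.

Apply the interior $W^{2,2}$ estimate to $- \Delta \phi_0 = (b_A + m'\, \partial_w \phi_0)/m$. Together with the Sobolev inequality, \eqref{whitney}, and \eqref{bp} with $p = 2$, it gives
\begin{align*}
\norm[L^4(B_r)]{\nabla \phi_0} & \le C \left(r^{-1} \norm[L^2(B_{2r})]{\nabla \phi_0} + \norm[L^2(B_{2r})]{b_A/m}\right)\\
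& \le C \gamma^{-1/2} \left(\int_{B_{2r}} m\, |\nabla \phi_0|^2\right)^{1/2} + C \gamma^{-1} \int_{B_{4r}} e_A.
\end{align*}
Summing fourth powers over the cover, we obtain for small $\gamma$
\begin{equation} \label{strict}
\norm[L^4(\Sigma)]{\nabla \phi_0} \le C \gamma^{-1/2} \norm{\phi_0} + C \gamma^{-1} \le C \gamma^{-1} < L.
\end{equation}

It remains to approximate $\phi_0$ by admissible test functions. Since $H \subset W^{1,2}_0(\Sigma)$, $\phi_0$ vanishes at both ends of almost every segment $\{x\} \times I$. So \eqref{m1} and the one-dimensional Hardy inequalities give
\[
\int_\Sigma \frac{m\, \phi_0^2}{\tau^2} \le C \int_\Sigma m\, |\partial_w \phi_0|^2 < \infty, \qquad \int_\Sigma \frac{\phi_0^4}{\tau^4} \le C \int_\Sigma |\partial_w \phi_0|^4 < \infty.
\]
Take $\chi_i \in C_0^\infty(\Sigma)$ with $0 \le \chi_i \le 1$ and $|\nabla \chi_i| \le C/\tau$, equal to $1$ on any given compact set for large $i$. By dominated convergence, $\chi_i \phi_0 \to \phi_0$ in $H$ and $\nabla (\chi_i \phi_0) \to \nabla \phi_0$ in $L^4$. Mollifying gives $\zeta_i \in C_0^\infty(\Sigma)$ with the same properties. By \eqref{strict}, $\zeta_i$ is admissible for $D^L$ when $i$ is large. Thus
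\[
D^L(b_A) \ge 2 \int \zeta_i\, b_A - \norm{\zeta_i}^2 = D(b_A) - \norm{\zeta_i - \phi_0}^2 \to D(b_A). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $\gamma$ be small and $L = \gamma^{-3/2}$. Since $\inf_{\A_1} E^L \le c(\gamma) < 3$, Corollary \ref{three} gives a minimizer of $E^L$ in $\A_1$. By Proposition \ref{inactive}, $E^L = E$ at this minimizer, so $\inf_{\A_1} E^L = c(\gamma)$.

Now let $A$ be any minimizer of $E$ in $\A_1$. Since $E^L(A) \le E(A) = c(\gamma)$, $A$ also minimizes $E^L$, and so $F_A \in L^{16}_{\rm loc}$. By Lemma \ref{EL} with $L = \infty$, $A$ and its potential $\phi$ solve \eqref{system}.

We work in a Coulomb gauge on a small ball, where $A$ is small in $L^4$ and $(d + d^*)\, A = - A \wedge A + F_A$. Lemma \ref{linear} gives $A \in L^{16}_{\rm loc}$, and then the same equation gives $A \in W^{1,8}_{\rm loc} \subset C^{0,1/2}_{\rm loc}$. Since $b_A \in L^8_{\rm loc}$, we have $\phi \in W^{2,8}_{\rm loc} \subset C^{1,1/2}_{\rm loc}$. The first equation in \eqref{system} expresses $\Delta A$ as a polynomial in $A$, $\nabla A$ and $\nabla \phi$ that has smooth coefficients and is of degree one in $\nabla A$. So $A \in W^{2,8}_{\rm loc}$, and repeated use of the Schauder estimates shows that $A$ and $\phi$ are smooth.

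The transition maps between these smooth local representatives are smooth. The bundle they define over $\Sigma$ is trivial, so $A$ is gauge equivalent to a smooth connection on $\Sigma$.
\end{proof}

\end{document}
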